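\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\BR}{\mathcal B}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Bilinear Bochner--Riesz means]{Bilinear Bochner--Riesz means in the plane and their critical index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical index of the bilinear Bochner--Riesz means on $\R^2$, acting from $L^{p_1}\times L^{p_2}$ to $L^p$ with $1\le p_1,p_2\le 2$, whenever $p\le 2/3$ or $p_1=p_2$. Together with known bounds above $L^2$, this solves the planar bilinear Bochner--Riesz problem for two inputs from the same Lebesgue space. The main estimate concerns $p_1=p_2=4/3$. It is proved by splitting the operator into a part controlled by orthogonality along rows and a part controlled by orthogonality along columns.
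\end{abstract}

\maketitle

\section{Introduction and overview of the results}\label{S:intro}

The Bochner--Riesz mean of order $\delta>0$ of a function on $\R^n$ is obtained by multiplying its Fourier transform by $(1-|\xi|^2)_+^\delta$. The basic question is for which $\delta$ this operation is bounded on $L^q(\R^n)$. In the plane, Carleson and Sj\"olin~\cite{CS} showed that this happens exactly when $\delta>2|1/q-1/2|-1/2$.

Spherical summation of the product of two Fourier integrals leads to the bilinear operator
$$
\BR^\delta(f,g)(x)=\int_{\R^n}\int_{\R^n}(1-|\xi|^2-|\eta|^2)_+^\delta\,\wh f(\xi)\wh g(\eta)e^{2\pi i x\cdot(\xi+\eta)}\,d\xi\, d\eta .
$$
Let $1\le p_1,p_2\le\infty$, and let $p$ always be given by $1/p=1/p_1+1/p_2$. The \emph{critical index} $\delta(p_1,p_2)$ is the infimum of all $\delta>0$ for which $\BR^\delta$ is bounded from $L^{p_1}\times L^{p_2}$ to $L^p$. The bilinear Bochner--Riesz problem asks for its value.

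Bernicot, Grafakos, Song and Yan~\cite{BGSY} studied this problem in all dimensions. They found that $\delta(2,2)=0$ and $\delta(1,1)=n-1/2$, and that the decay of the kernel forces $\delta>n(1/p-1)-1/2$. Jeong, Lee and Vargas~\cite{JLV} related the range $p_1,p_2\ge2$ to square function estimates. For $n=2$ their theorem gives
\begin{equation}\label{E:JLV}
\delta(q,q)\le\max\{0,1-4/q\},\qquad 2\le q\le\infty .
\end{equation}
Below $L^2$, the best bound known to us is that of Liu and Wang~\cite{LW},
\begin{equation}\label{E:LW}
\delta(p_1,p_2)\le n\Big(\frac1p-1\Big)-\Big(\frac1{p_2}-\frac12\Big),\qquad 1\le p_1\le p_2\le2 .
\end{equation}
More recent papers treat the weak-type estimate at $p_1=p_2=1$ (Choudhary and Shrivastava~\cite{ChS}) and general radial symbols (Honz\'ik and Male\v cek~\cite{HM}). To our knowledge, when $n\ge 2$ the critical index has not been determined at any point of the square $1\le p_1,p_2\le2$ other than $(1,1)$ and $(2,2)$.

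\medskip
The aim of this paper is to determine it, for $n=2$, on half of this square and along its whole diagonal. From now on $n=2$, and we set
$$
\gamma(q)=\max\Big\{\frac1q-\frac12,\ \frac2q-\frac54\Big\},\qquad 1\le q\le 2 .
$$
The two expressions agree at $q=4/3$. We begin with the positive result.

\begin{thm}\label{T:upper}
Let $1\le p_1,p_2\le2$, and assume that $p\le2/3$ or $p_1=p_2$. If $\delta>\gamma(p_1)+\gamma(p_2)$, then
$$
\|\BR^\delta(f,g)\|_{L^p(\R^2)}\le C\|f\|_{L^{p_1}(\R^2)}\|g\|_{L^{p_2}(\R^2)} .
$$
\end{thm}

For example, $\BR^\delta$ maps $L^{4/3}\times L^{4/3}$ to $L^{2/3}$ for all $\delta>1/2$, whereas~\eqref{E:LW} requires $\delta>3/4$. The next theorem shows that the threshold cannot be lowered. It improves the necessary condition of~\cite{BGSY} whenever $\max\{p_1,p_2\}>4/3$.

\begin{thm}\label{T:lower}
Let $1\le p_1,p_2\le2$. If $\BR^\delta$ is bounded from $L^{p_1}(\R^2)\times L^{p_2}(\R^2)$ to $L^p(\R^2)$, then $\delta\ge\gamma(p_1)+\gamma(p_2)$. The inequality is strict if $p_1,p_2\le4/3$.
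\end{thm}

These two results, \eqref{E:JLV} and one further example settle the problem for equal exponents.

\begin{thm}\label{T:diagonal}
In the plane, for every $1\le q\le\infty$,
$$
\delta(q,q)=\max\Big\{\frac4q-\frac52,\ \frac2q-1,\ 0,\ 1-\frac4q\Big\}.
$$
\end{thm}

Our use of rows and columns parallels an idea of Slav\'ikov\'a~\cite{S}, which refines the method of~\cite{GHS}. In~\cite{S} a bilinear operator is expanded into an array of product-type terms, and the array is split into two parts. One part is estimated by $\ell^2$ orthogonality along rows and the other along columns. This gives an $L^2\times L^2\to L^1$ bound for symbols in a Sobolev space built on $L^{4,\infty}$.

We use row and column bounds for the kernel rather than for the symbol. Rows and columns now correspond to the positions of $f$ and $g$. With one position frozen, what remains is a linear oscillatory integral operator, which is bounded on $L^2$. Balancing the two resulting bounds produces the exponent $4/3$, as in Littlewood's inequality, and dually an array in $\ell^{4,\infty}$.

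Two difficulties have to be overcome. The frozen operators have fold singularities, where the $L^2$ bound deteriorates. We recover the loss by making the row--column choice separately for each of a family of strips, using that two distant points lie in few common strips. Also, when $f$ and $g$ are supported close together, the problem contains the restriction theorem for the circle. There we combine the splitting with the $L^4$ argument of Fefferman~\cite{F} and C\'ordoba~\cite{C}.

Section~\ref{S:lemma} contains the splitting lemma, and Section~\ref{S:linear} the linear estimates. The three theorems are proved in Sections~\ref{S:upper} and~\ref{S:lower}. In Section~\ref{S:comparison} we compare the results with earlier ones and describe what remains open.

\medskip
{\it Notation.} We write $e(t)=e^{2\pi it}$ and $\|f\|_q=\|f\|_{L^q(\R^2)}$. The symbols $\lesssim$ and $\approx$ have their usual meaning, $u\wedge v$ is the determinant of $u,v\in\R^2$, and $tP$ is the concentric dilate of a rectangle $P$. The operator $\Pi_E$ is the Fourier projection onto a set $E$.

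In Sections~\ref{S:linear} and~\ref{S:upper}, $\varepsilon>0$ is small and fixed, and $\lambda$ is large. We write $X\lessapprox Y$ if $X\le C_\varepsilon\lambda^{C\varepsilon}Y$ with an absolute constant $C$. A term is \emph{negligible} if, for every $N$, it is $O(\lambda^{-N})$ times the norms of the functions involved. All our decompositions have $O(\lambda^C)$ terms, so negligible terms are dropped once identified.

\section{An elementary lemma}\label{S:lemma}

The following lemma is loosely analogous to~\cite[Lemma 2.1]{S}. For each index $s$ we are offered a row bound and a column bound, and we may use either one.

\begin{lm}\label{L:split}
Let $v,w\ge0$ be integrable functions on two measure spaces, and let $\C$ be a finite set. Suppose that the measurable rectangles $E_s\times E_s'$, $s\in\C$, cover each point of $\{v>0\}\times\{w>0\}$ at most $K$ times. Let $r_s,c_s\ge0$. Then $\C$ is a disjoint union of two sets $\C_1$ and $\C_2$ such that
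$$
\sum_{s\in\C_1}r_s\int_{E_s}v+\sum_{s\in\C_2}c_s\int_{E'_s}w\le\big(K\|v\|_{1}\|w\|_{1}\|r\|_{\ell^2}\|c\|_{\ell^2}\big)^{1/2}.
$$
\end{lm}

\begin{proof}
Write $v_s=\int_{E_s}v$ and $w_s=\int_{E_s'}w$. Put $s$ in $\C_1$ if $r_sv_s\le c_sw_s$, and in $\C_2$ otherwise. Each term is then at most $(v_sw_s)^{1/2}(r_sc_s)^{1/2}$. The covering assumption gives $\sum_sv_sw_s\le K\|v\|_1\|w\|_1$, and two applications of the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\section{Estimates for linear operators}\label{S:linear}

For $x,y,z\in\R^2$ we set
$$
\phi=\big(|x-y|^2+|x-z|^2\big)^{1/2},\qquad \xi=\frac{x-y}\phi,\qquad\eta=\frac{x-z}\phi,\qquad u=\frac{x-y}{|x-y|}.
$$
Then $\nabla_y\phi=-\xi$, $\nabla_z\phi=-\eta$ and $|\xi|^2+|\eta|^2=1$. We also set
$$
\Delta_1=(x-y)\cdot(z-y),\qquad\Delta_2=(x-z)\cdot(y-z).
$$
Direct computation shows that
\begin{gather}
\Delta_1+\Delta_2=|y-z|^2,\qquad\Delta_1-\Delta_2=|x-y|^2-|x-z|^2,\label{E:sumdiff}\\
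\Delta_1=\phi^2\,\xi\cdot(\xi-\eta),\qquad\det\phi_{xz}=\Delta_1/\phi^4,\qquad\det\phi_{xy}=\Delta_2/\phi^4 .\label{E:det}
\end{gather}
Let $\nu_0=\lambda^{\varepsilon-1/2}$. The letters $\nu,\mu$ denote numbers of the form $2^j\nu_0\lesssim1$ with $j\ge0$. The notation $|t|\sim\nu$ means $|t|\approx\nu$ if $\nu>\nu_0$, and $|t|\lesssim\nu_0$ if $\nu=\nu_0$. A function \emph{varies at scale $r$} if its derivatives of each order $j\ge 0$ are $O(r^{-j})$. All amplitudes below are supported where $\phi\approx1$.

\begin{lm}\label{L:local}
Fix $x,y$, and let $a(z)$ vary at scale $r$. Suppose that $\rho\ge\nu_0$ and $\rho r\gtrsim\lambda^{\varepsilon-1}$. Let $m$ be a bounded Fourier multiplier equal to $1$ on the $\lambda\rho$-neighborhood of $\{\lambda\eta:z\in\supp a\}$. Then $\int e(\lambda\phi)a\,g\,dz$ changes by a negligible amount when $g$ is replaced by $m(D)g$. The same holds with $(y,\xi)$ in place of $(z,\eta)$.
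\end{lm}

\begin{proof}
Consider the Fourier transform of $e(\lambda\phi)a$ at a point $-\zeta$, with $\zeta$ outside this neighborhood. The gradient of the phase has length at least $\lambda\rho$. Each integration by parts therefore gains $(\lambda\rho r)^{-1}+(\lambda\rho^2)^{-1}\lesssim\lambda^{-\varepsilon}$, and it also gains $|\zeta|^{-1}$ when $|\zeta|\gg\lambda$.
\end{proof}

The next lemma is the row estimate. Its proof follows the standard treatment of folds~\cite{PS,Cu}. We give the details because the bound must be uniform near $y=z$ and near $y=x$, where the singularity is worse than a fold.

\begin{lm}\label{L:row}
Fix $y$. Let $a(x,z)$ vary at scale $1$, and let $\chi\in C_c^\infty(\R)$ vanish near $0$ unless $\nu=\nu_0$. Then the operator with kernel $e(\lambda\phi)\chi(\Delta_1/\nu)a(x,z)$ has norm $\lessapprox\lambda^{-1}\nu^{-1/2}$ on $L^2(\R^2)$.
\end{lm}

\begin{proof}
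Take $y=0$. Both $\phi^2=2|x|^2-2x\cdot z+|z|^2$ and $\Delta_1=x\cdot z$ are invariant under $(x,z)\mapsto(z/\sqrt2,\sqrt2x)$. Passing to the transpose if necessary, we may assume that $|x|\approx1$ and $|z|\lesssim1$. We split the kernel into $O(\log\lambda)$ pieces: those with $|z|\approx\alpha$, where $\alpha>\nu^{1/2}$ is dyadic, and an innermost piece with $|z|\lesssim\alpha=\nu^{1/2}$. Put $\kappa=\nu/\alpha^2$.

Next we restrict the direction of $x$ smoothly to arcs of length $\alpha\kappa$. If an arc is centered at $e$, then $|z\cdot e|\lesssim\nu$. The resulting kernels have boundedly overlapping supports in $x$ and, when $|z|\approx\alpha$, also in $z$. For the innermost piece we have $\eta=2^{-1/2}e+O(\alpha)$, so by Lemma~\ref{L:local} different arcs act on boundedly overlapping sets of frequencies. It thus suffices to treat one arc, say $e=(1,0)$.

Substitute $x=(X_1,\alpha X_2)$ and $z=(\alpha^2Z_1,\alpha Z_2)$. The amplitude now varies at scale $\kappa$, and is supported where $X_1\approx1$, $|X_2|+|Z_1|\lesssim\kappa$ and $|Z_2|\lesssim1$. With $\Phi=\lambda\phi$, $\lambda_1=\lambda\alpha^4$ and $\lambda_2=\lambda\alpha^2$, we have
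$$
\partial_{Z_1}\Phi=-2^{-1/2}\lambda_2+\lambda_1n_1,\qquad\partial_{Z_2}\Phi=\lambda_2n_2,
$$
where
$$
n_1=\alpha^{-2}\Big(2^{-1/2}-\frac{X_1-\alpha^2Z_1}\phi\Big),\qquad n_2=\frac{Z_2-X_2}\phi .
$$
Since $\phi^2-2X_1^2$ is $\alpha^2$ times a polynomial in $X$, $Z$ and $\alpha^2$, the functions $n_1,n_2$ have bounded derivatives, uniformly in $\alpha$. By~\eqref{E:det}, $\det D_X(n_1,n_2)=X\cdot Z/\phi^4$, which has modulus $\approx\kappa$ if $\nu>\nu_0$. The Jacobians of the substitution contribute a factor $\alpha^2$ to the norm. Hence we must prove the bound $(\lambda_1\lambda_2\kappa)^{-1/2}$ in the new variables.

If $\kappa$ is small, then $|Z_2|\approx1$, and
\begin{equation}\label{E:n2}
|\partial_{X_1}n_2|=|Z_2-X_2|\,|2X_1-\alpha^2Z_1|\,\phi^{-3}\approx1 .
\end{equation}
If $\kappa\approx1$, we still have $|\nabla_Xn_2|\approx1$. This follows from the determinant when $\nu>\nu_0$. When $\nu=\nu_0$, the number $\alpha$ is small and $|\partial_{X_2}n_2|\approx1$.

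Decompose smoothly into squares of side $c\kappa$ in $X$ and in $Z$, with $c$ small. For $\kappa\approx1$ there are $O(1)$ pieces. For small $\kappa$ we fix the sign of $Z_2$, and there are $O(1)$ pieces $L_{jk}$ for each position $j$ of $X_1$ and each position $k$ of $Z_2$. We claim that $L_{jk}L_{j'k'}^*$ and $L_{jk}^*L_{j'k'}$ are negligible when $|j-j'|+|k-k'|$ exceeds a large constant. Indeed, either the supports are disjoint, or we use~\eqref{E:n2} to integrate by parts, in $Z_2$ for the first product and in $X_1$ for the second. Each step gains $(\lambda_2\kappa^2)^{-1}\lesssim\lambda^{-2\varepsilon}$. By the Cotlar--Stein lemma, it remains to bound one piece $L$.

Let $\nu>\nu_0$. Choose $\beta=O(1)$ so that $v_1=\nabla_X(n_1-\beta n_2)$ is orthogonal to $v_2=\nabla_Xn_2$ at the center of the piece. Then $|v_1|\approx\kappa$ and $|v_2|\approx1$. Substitute $Z=(t_1,t_2-\beta\lambda_1t_1/\lambda_2)$, which is a bounded shear. For $\Psi(X)=\Phi(X,t)-\Phi(X,t')$ we obtain
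$$
\nabla\Psi=\lambda_1(t_1-t_1')\big(v_1+O(c\kappa)\big)+\lambda_2(t_2-t_2')\big(v_2+O(c\kappa)\big).
$$
Thus $|\nabla\Psi|\approx\Lambda:=\lambda_1\kappa|t_1-t_1'|+\lambda_2|t_2-t_2'|$, and the higher derivatives of $\Psi$ are $O(\Lambda/\kappa)$. Integration by parts bounds the kernel of $L^*L$ by $C\kappa^2(1+\kappa\Lambda)^{-3}$. Schur's test gives $\|L\|^2\lesssim(\lambda_1\lambda_2\kappa)^{-1}$.

If $\nu=\nu_0$, we fix $Z_1$ and run the same argument in $Z_2$ alone, which gives the squared norm $O(\kappa/\lambda_2)$. The Cauchy--Schwarz inequality in $Z_1$ yields $\|L\|^2\lesssim\kappa^2/\lambda_2$. This suffices because $\lambda_1\kappa^3\le\lambda\nu_0^2=\lambda^{2\varepsilon}$.
\end{proof}

Away from the singularities we use a standard form of H\"ormander's theorem~\cite{H}.

\begin{lm}\label{L:column}
Fix $z$. If $a(x,y)$ varies at scale $\lambda^{-1/2}$ and is supported where $|\Delta_2|\approx1$, then the operator with kernel $e(\lambda\phi)a(x,y)$ has norm $O(\lambda^{-1})$ on $L^2(\R^2)$.
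\end{lm}

\begin{proof}
By~\eqref{E:det} we may localize to small balls on which $x\mapsto\nabla_y\phi$ and $y\mapsto\nabla_x\phi$ are bi-Lipschitz. Decompose into squares of side $\lambda^{-1/2}$ in both variables. Each piece has Hilbert--Schmidt norm $O(\lambda^{-1})$. Integration by parts shows that the products of two pieces in the Cotlar--Stein lemma decay rapidly in the distance between their indices.
\end{proof}

Finally, we record the Fefferman--C\'ordoba estimate~\cite{F,C} in the form we need. Let $0<\alpha\le1/10$ with $\alpha^2\ge\nu_0$. Partition an arc of length $O(\alpha)+1/10$ on the unit circle into arcs $\tau$ of length $\approx\alpha$. For a fixed constant $C$, put
$$
\tau^*=\{\lambda re:\ |e|=1,\ |r-2^{-1/2}|\le C\alpha^2,\ \dist(e,\tau)\le C\alpha\},
$$
and let
$$
V=\lambda^2\alpha^3\approx|\tau^*|,\qquad k(\tau,\tau')=1+\dist(\tau,\tau')/\alpha .
$$
Observe that $\sum_{\tau'}1/k(\tau,\tau')\lesssim\log\lambda$.

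\begin{lm}\label{L:cordoba}
If each $\wh{F_\tau}$ is supported in a subset of $\tau^*$ of measure at most $sV$, then
\begin{equation}\label{E:cordoba}
\Big\|\sum_\tau F_\tau\Big\|_4^4\lesssim V\sum_{\tau,\tau'}\min\Big\{\frac1{k(\tau,\tau')},s\Big\}\|F_\tau\|_2^2\|F_{\tau'}\|_2^2 .
\end{equation}
Moreover, for every $g\in L^{4/3}(\R^2)$,
\begin{equation}\label{E:dual}
\sum_\tau\|\Pi_{\tau^*}g\|_2^{4/3}\lessapprox V^{1/3}\|g\|_{4/3}^{4/3}.
\end{equation}
\end{lm}

\begin{proof}
The sets $\tau^*+\tau'^*$ have bounded overlap~\cite{F,C}, so the left-hand side of~\eqref{E:cordoba} is $\lesssim\sum\|F_\tau F_{\tau'}\|_2^2$. Let $E,E'$ be the Fourier supports of $F_\tau,F_{\tau'}$. By the Plancherel theorem and the Cauchy--Schwarz inequality,
$$
\|F_\tau F_{\tau'}\|_2^2\le\sup_\zeta|E\cap(\zeta-E')|\ \|F_\tau\|_2^2\|F_{\tau'}\|_2^2 .
$$
The intersection has measure at most $sV$, and also $O(V/k(\tau,\tau'))$ by transversality. This proves~\eqref{E:cordoba}. In particular $\|\sum F_\tau\|_4^4\lessapprox V\sum\|F_\tau\|_2^4$, and~\eqref{E:dual} follows by duality.
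\end{proof}

\section{Proof of Theorem~\ref{T:upper}}\label{S:upper}

Let $b$ range over a bounded subset of $C_c^\infty([1/2,2])$, and define
$$
T_\lambda(f,g)(x)=\iint e(\lambda\phi)\,b(\phi)f(y)g(z)\,dy\,dz .
$$
These are the rescaled dyadic pieces of $\BR^\delta$. To estimate $T_\lambda$ from $L^{p_1}\times L^{p_2}$ to $L^p$, it is enough to consider $f$ and $g$ supported in a fixed ball and to bound $\|T_\lambda(f,g)\|_r$ for some $r\ge p$. Indeed, one then applies H\"older's inequality on each unit square, and again to the sum over the squares. We assume this support condition throughout.

Theorem~\ref{T:upper} will be deduced from the following estimate.

\begin{prop}\label{P:main}
We have $\|T_\lambda(f,g)\|_{2/3}\lessapprox\lambda^{-1}\|f\|_{4/3}\|g\|_{4/3}$.
\end{prop}

Take a smooth dyadic partition of unity $1=\sum_\nu\chi_\nu(t)$, where $\chi_\nu$ is supported in $\nu/2\le|t|\le2\nu$ for $\nu>\nu_0$, and in $|t|\le2\nu_0$ for $\nu=\nu_0$. Let $T$ be the operator with kernel $e(\lambda\phi)a$, where
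$$
a=b(\phi)\chi_\nu(\Delta_1)\chi_\mu(\Delta_2).
$$
There are $O(\log^2\lambda)$ such operators, so it suffices to treat one of them. Exchanging $f$ and $g$ if necessary, we assume that $\nu\le\mu$.

We first note that near the fold, the frequency of $g$ determines the direction $u$.

\begin{lm}\label{L:direction}
Let $d_1,d_2\lesssim1$, and let $\nu/(d_1d_2)$ be sufficiently small. Fix $\eta_0\in\R^2$, and consider the triples $(x,y,z)$ with
$$
\phi\approx1,\quad|x-y|\approx d_1,\quad|y-z|\approx d_2,\quad|\Delta_1|\lesssim\nu,\quad|\eta-\eta_0|\le\nu .
$$
Their directions $u$ lie in $O(1)$ arcs of length $O(\nu/(d_1d_2))$.
\end{lm}

\begin{proof}
The quantity $|u\cdot(y-z)|\lesssim\nu/d_1$ is small compared with $d_2$. Hence $|u\wedge\eta|=|u\wedge(y-z)|/\phi\approx d_2$, and so $|u\wedge\eta_0|\approx d_2$. Since $|\xi|^2=1-|\eta|^2$ and $|\xi|\approx d_1$, the values of $|\xi|$ lie in an interval of length $O(\nu/d_1)$. By~\eqref{E:det}, $u\cdot\eta=|\xi|+O(\nu/d_1)$. So $u\cdot\eta_0$ is also confined to an interval of length $O(\nu/d_1)$. Its derivative with respect to the angle of $u$ has modulus $|u\wedge\eta_0|$, and the claim follows.
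\end{proof}

In the two cases below we shall define a parameter $\kappa\le1$. We call $\kappa$ \emph{small} if it lies below a suitable absolute constant, chosen so that Lemma~\ref{L:direction} applies. Otherwise $\kappa\approx1$.

We start with the case in which $y$ and $z$ are far apart.

\begin{lm}\label{L:far}
If $\mu>1/100$, then $\|T(f,g)\|_1\lessapprox\lambda^{-1}\|f\|_{4/3}\|g\|_{4/3}$.
\end{lm}

\begin{proof}
On $\supp a$ we have $|y-z|\approx1$. After splitting $f$ and $g$ into $O(1)$ parts, we may assume this for all $y\in\supp f$ and $z\in\supp g$. We claim that
\begin{equation}\label{E:far}
\|T(f,g)\|_1\lessapprox\lambda^{-1}\big(\|f\|_1\|f\|_2\|g\|_1\|g\|_2\big)^{1/2}.
\end{equation}
Split the kernel into pieces with $|x-y|\approx\alpha$, where $\alpha>\nu^{1/2}$ is dyadic, and a piece with $|x-y|\lesssim\alpha=\nu^{1/2}$. Fix one piece, still denoted by $T$, and put $\kappa=\nu/\alpha^2$.

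If $\kappa\approx1$, then for fixed $y$ the variable $x$ lies in a set of measure $O(\nu)$. Lemma~\ref{L:row} and the Cauchy--Schwarz inequality give the bound $\lambda^{-1}\|f\|_1\|g\|_2$. Lemma~\ref{L:column} gives the bound $\lambda^{-1}\|f\|_2\|g\|_1$. Together these imply~\eqref{E:far}.

Let $\kappa$ be small. Restrict $u$ smoothly to arcs $\sigma$ of length $\kappa$, with centers $e_\sigma$. For each $\sigma$, restrict $y$ smoothly to strips $s$ of width $\approx\kappa$ perpendicular to $e_\sigma$. On the support of the resulting piece $T_{\sigma,s}$ we have $|(z-y)\cdot e_\sigma|\lesssim\kappa$, so $z$ lies in a fixed dilate $s^*$ of $s$. All the cutoffs vary at scale $\nu$.

Let $\Pi_\sigma$ and $\Pi_\sigma'$ be the projections onto the $\lambda\nu$-neighborhoods of the sets of values taken by $\lambda\eta$ and $\lambda\xi$, respectively, on the support of the piece with index $\sigma$. The first family of sets has bounded overlap by Lemma~\ref{L:direction}. So does the second, since $|\xi|\approx\alpha$ and $\nu/\alpha\lesssim\kappa$. For fixed $y$, the variable $x$ lies in a set of measure $O(\alpha^2\kappa)=O(\nu)$. Lemmas~\ref{L:local}, \ref{L:row} and~\ref{L:column} therefore give
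$$
\|T_{\sigma,s}(f,g)\|_1\lessapprox\lambda^{-1}\min\big\{\|f\|_{L^1(s)}\|\Pi_\sigma g\|_{L^2(s^*)},\ \|\Pi_\sigma'f\|_{L^2(s)}\|g\|_{L^1(s^*)}\big\}.
$$
Two points at distance $\approx1$ lie in $O(1)$ of the strips $s^*$, so Lemma~\ref{L:split} yields~\eqref{E:far}.

Now normalize $\|f\|_{4/3}=\|g\|_{4/3}=1$. The parts of $f$ and $g$ whose modulus lies outside $[\lambda^{-10},\lambda^{10}]$ have $L^1$ norm $O(\lambda^{-3})$ and are estimated trivially. The rest consists of $O(\log\lambda)$ dyadic level sets. On each of them $\|f\|_1\|f\|_2\approx\|f\|_{4/3}^2$, and similarly for $g$. So the lemma follows from~\eqref{E:far}.
\end{proof}

From now on $\mu\le1/100$. We put
$$
\alpha=\mu^{1/2},\quad\kappa=\nu/\mu,\quad\theta=\max\{\kappa,\alpha\},\quad\ell=\lambda^{\varepsilon-1}/\mu,\quad W=\lambda^{-2}\mu^{-1}.
$$
Note that $\ell\le\lambda^{-1/2}\le\nu$. By~\eqref{E:sumdiff}, on $\supp a$ we have $|x-y|\approx|x-z|\approx1$ and $|y-z|\lesssim\alpha$, while $|\xi|$ and $|\eta|$ equal $2^{-1/2}+O(\mu)$. If $\kappa$ is small, then $|y-z|\approx\alpha$.

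Tile the plane by squares $B$ of side $\ell$, and define
$$
\|f\|_*=\sum_B\|f\|_{L^2(B)} .
$$
Take a smooth partition of unity $\{\psi_\sigma\}$ on the circle, adapted to arcs $\sigma$ of length $\approx\alpha\kappa$ with centers $e_\sigma$. Let $T_\sigma$ be the operator with amplitude $a\psi_\sigma(u)$. On its support, $|(z-y)\cdot e_\sigma|\lesssim\nu$. The next lemma gives the row and column bounds in this case, with the squares $B$ playing the role of points.

\begin{lm}\label{L:basic}
Let $f$ be supported in a rectangle $R$ with a side of length $O(\nu)$ parallel to $e_\sigma$ and the other side of length $O(\alpha\kappa)$. Then
\begin{align}
\|T_\sigma(f,g)\|_1&\lessapprox W\theta^{-1/2}\|f\|_*\|g\|_2,\label{E:row}\\
\|T_\sigma(f,g)\|_1&\lessapprox W\kappa^{1/2}\|f\|_2\|g\|_* .\label{E:col}
\end{align}
Estimate~\eqref{E:row} also holds without the support condition.
\end{lm}

\begin{proof}
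Choose coordinates with $e_\sigma=(1,0)$ and with $R$ centered at the origin. Then $x$ and $z$ lie in the rectangles
$$
U=\{x_1\approx1,\ |x_2|\lesssim\alpha\kappa\},\qquad S=\{|z_1|\lesssim\nu,\ |z_2|\lesssim\alpha\}.
$$
Rescale $U$, $R$ and $S$ to unit squares. In these normalized variables $\Delta_1/\nu$, $\Delta_2/\mu$ and the amplitude have bounded derivatives. Subdivide each rectangle into $O(1)$ parts, and discard the products that miss the support. We may then assume that $|\Delta_1|\sim\nu$, $|\Delta_2|\sim\mu$ and $\phi\approx1$ on all of $U\times R\times S$. Lemma~\ref{L:row}, and its version with $y$ and $z$ exchanged, show that for $y_0\in R$ and $z_0\in S$,
\begin{align}
\Big\|\int_Se(\lambda\phi(\cdot,y_0,z))g(z)\,dz\Big\|_{L^2(U)}&\lessapprox(W/\kappa)^{1/2}\|g\|_2,\label{E:frozen1}\\
\Big\|\int_Re(\lambda\phi(\cdot,y,z_0))f(y)\,dy\Big\|_{L^2(U)}&\lessapprox W^{1/2}\|f\|_2 .\label{E:frozen2}
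\end{align}

For~\eqref{E:row} we may assume that $f$ is supported in one square $B$; this also explains the last assertion of the lemma. Fix $y_0\in B\cap R$, and let $u_0(x)=(x-y_0)/|x-y_0|$. Write
$$
\lambda\phi(x,y,z)=\lambda\phi(x,y_0,z)-2^{-1/2}\lambda\,u_0(x)\cdot(y-y_0)+E .
$$
By Taylor's formula, $E$ is the sum of a second-order remainder of size $\lambda\ell^2\le1$ and of
$$
-\lambda\big(|\xi|-2^{-1/2}\big)u_0\cdot(y-y_0),\qquad|\xi|-2^{-1/2}=\frac{\Delta_1-\Delta_2}{2\phi^2(|\xi|+2^{-1/2})},
$$
where $\xi$ is evaluated at $y_0$. As $\lambda\mu\ell=\lambda^\varepsilon$, all derivatives of $E$ in the normalized variables of $U\times B\times S$ are $O(\lambda^\varepsilon)$.

Expand $e(E)a\psi_\sigma$ in a Fourier series in these six variables. The coefficients have $\ell^1$ norm $\lessapprox1$, and each term contributes a function whose modulus on $U$ is
$$
\big|\wh{f_1}\big(2^{-1/2}\lambda u_0(x)\big)\big|\,\Big|\int_Se(\lambda\phi(x,y_0,z))g_1(z)\,dz\Big|,
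$$
with $|f_1|=|f|$ and $|g_1|=|g|$. The elementary trace inequality for functions supported in a square of side $\ell$ gives
\begin{equation}\label{E:trace}
\int_{|e|=1}\big|\wh{f_1}(2^{-1/2}\lambda e)\big|^2\,de\lesssim\lambda^{-1}\ell\,\|f\|_2^2\lessapprox W\|f\|_2^2 .
\end{equation}
In addition, $|\wh{f_1}|\le\ell\|f\|_2$ and $\ell^2|U|\lessapprox W\kappa/\alpha$. Hence the square of the $L^2(U)$ norm of the first factor is $\lessapprox W\min\{1,\kappa/\alpha\}\|f\|_2^2=W(\kappa/\theta)\|f\|_2^2$. Now~\eqref{E:row} follows from~\eqref{E:frozen1} and the Cauchy--Schwarz inequality.

For~\eqref{E:col}, let $g$ be supported in one square, choose $z_0\in S$ in that square, and make the same expansion in $z$. The first factor becomes $\wh{g_1}(2^{-1/2}\lambda e)$, where $e$ is the direction of $x-z_0$. Every ray from $z_0$ meets $U$ in a segment of length $O(\kappa)$. This is trivial for $\kappa\approx1$. For small $\kappa$, such a ray has slope of modulus $\approx\alpha$, while $U$ has width $O(\alpha\kappa)$. By~\eqref{E:trace}, the first factor has $L^2(U)$ norm $\lessapprox(\kappa W)^{1/2}\|g\|_2$, and~\eqref{E:frozen2} completes the proof.
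\end{proof}

We now assemble the pieces. Group consecutive arcs $\sigma$ into arcs $\omega$ of length $\approx\alpha\theta$, and consecutive arcs $\omega$ into arcs $\tau$ of length $\approx\alpha$. Their centers are $e_\omega$ and $e_\tau$, and we let $\psi_\omega=\sum_{\sigma\subset\omega}\psi_\sigma$. After splitting $T$ into $O(1)$ parts, we may assume that the arcs $\tau$ are as in Lemma~\ref{L:cordoba}. We take the constant in the definition of $\tau^*$ large.

For each $\tau$ we introduce three nested families of rectangles.
\begin{itemize}
\item The \emph{cells} $P$ tile the plane. They have dimensions $c\mu\theta\times c\alpha\theta$, with the first side parallel to $e_\tau$, where $c$ is a small constant.
\item The \emph{boxes} $Q$ are unions of cells, of dimensions $\approx\mu\times\alpha$.
\item The \emph{tubes} $\Theta$ are unions of boxes, of length $\approx1$ in the direction $e_\tau$ and of width $\approx\alpha$.
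\end{itemize}
Each of these rectangles is labeled by its arc $\tau$, and only those near the support of $f$ are considered. Let $\{\varphi_P\}$ be a smooth partition of unity with $\supp\varphi_P\subset2P$. For $\omega\subset\tau$, let $T_{P,\omega}$ be the operator with amplitude $a\psi_\omega(u)\varphi_P(y)$. Let $T_Q$ and $T_\Theta$ be the sums of these operators over all $\omega\subset\tau$ and all cells in $Q$ and $\Theta$, respectively.

The function $T_\Theta(f,g)$ is supported in a fixed dilate of $\Theta$, of measure $O(\alpha)$. The function $T_Q(f,g)$ depends only on the values of $g$ in a fixed large dilate $Q^*$ of $Q$.

Let $Z(P,\omega)$ be the projection to the $z$ variable of the support of the amplitude of $T_{P,\omega}$. If $y\in2P$ and $z\in Z(P,\omega)$, then $|(z-y)\cdot e_\omega|\lesssim\mu\theta$ and $|z-y|\lesssim\alpha$. If $\kappa$ is small, then also $|z-y|\approx\alpha$, because $c$ is small. This has two consequences.
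\begin{itemize}
\item[(G1)] For fixed $P$, each square $B$ meets $Z(P,\omega)$ for only $O(1)$ arcs $\omega\subset\tau$.
\item[(G2)] Let $Q'$ be a box with label $\tau'$, and let $k=k(\tau,\tau')$. For fixed $\omega\subset\tau$ and fixed $z$, only $O(1+1/(k\theta))$ cells $P$ with label $\tau$ meet $Q'^*$ and satisfy $z\in Z(P,\omega)$.
\end{itemize}
In (G1), for small $\kappa$ the square determines $e_\omega$ up to an error $O(\mu\theta/\alpha)=O(\alpha\theta)$ and a sign. For $\kappa\approx1$ there are only $O(1)$ arcs. In (G2), the cells lie in a rectangle of dimensions $O(\mu\theta)\times O(\alpha)$ perpendicular to $e_\omega$, and this rectangle crosses $Q'^*$ over a length $O(\alpha/k)$.

Let $\Pi_\sigma$ and $\Pi_\sigma'$ now be the projections onto the $\lambda\nu$-neighborhoods of the sets of values of $\lambda\eta$ and $\lambda\xi$ on $\supp(a\psi_\sigma)$. As $\sigma$ runs over the arcs in a fixed $\tau$, both families of sets have bounded overlap. For the first family this is Lemma~\ref{L:direction} if $\kappa$ is small, and it is trivial otherwise. For the second it holds because $\nu\le\alpha\kappa$.

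Fix a function $h$ with $|h|\le1$. Given $g$, define $F_{P,\omega}$ by
$$
\int T_{P,\omega}(f,g)h=\int fF_{P,\omega},
$$
and put
$$
G_{P,\omega}=\|1_{Z(P,\omega)}g\|_*,\qquad H_{P,\omega}=\Big(\sum_{\sigma\subset\omega}\|\Pi_\sigma g\|_{L^2(Z(P,\omega))}^2\Big)^{1/2}.
$$

\begin{lm}\label{L:cell}
We have $\sum_B\|F_{P,\omega}\|_{L^2(B)}^4\lessapprox W^4G_{P,\omega}^2H_{P,\omega}^2$.
\end{lm}

\begin{proof}
For each $\sigma\subset\omega$, restrict $y$ smoothly to strips $s$ of width $\approx\nu$ perpendicular to $e_\sigma$. This decomposes $T_{P,\omega}$ into pieces $T_{\sigma,s}$ whose amplitudes vary at scale $\nu$. The $z$-support $Z_{\sigma,s}$ of such a piece lies in $Z(P,\omega)$ and in a fixed dilate of $s$. The set $2P\cap s$ is covered by $O(\theta/\kappa)$ rectangles $R$ as in Lemma~\ref{L:basic}.

We apply Lemma~\ref{L:local} and~\eqref{E:row}, or else Lemma~\ref{L:local}, \eqref{E:col} and the Cauchy--Schwarz inequality over these rectangles. This gives the two bounds
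\begin{align*}
\|T_{\sigma,s}(f,g)\|_1&\lessapprox W\theta^{-1/2}\,\|1_{2P\cap s}f\|_*\,\|\Pi_\sigma g\|_{L^2(Z_{\sigma,s})},\\
\|T_{\sigma,s}(f,g)\|_1&\lessapprox W\theta^{1/2}\,\|\Pi_\sigma'f\|_{L^2(s)}\,\|1_{Z_{\sigma,s}}g\|_* .
\end{align*}
Suppose that $B$ meets $2P\cap s$ and that $B'$ meets $Z_{\sigma,s}$. The difference of their centers has component $O(\nu)$ along $e_\sigma$, and has length $\approx\alpha$ if $\kappa$ is small. So a given pair $(B,B')$ arises from $O(1)$ pairs $(\sigma,s)$; for $\kappa\approx1$ this is trivial. Lemma~\ref{L:split}, with counting measure on the squares, now yields
$$
\|T_{P,\omega}(f,g)\|_1\lessapprox W\big(\|f\|_*\|f\|_2G_{P,\omega}H_{P,\omega}\big)^{1/2}.
$$
Take $f=\sum\overline{F_{P,\omega}}1_B/\|F_{P,\omega}\|_{L^2(B)}$, summed over the $j$ squares on which $F_{P,\omega}$ has the largest nonzero norms. Then $\|f\|_*\|f\|_2=j^{3/2}$. Hence the $j$-th largest of these norms is $\lessapprox j^{-1/4}W(G_{P,\omega}H_{P,\omega})^{1/2}$. This is an $\ell^{4,\infty}$ bound. It implies the lemma because there are $O(\lambda^C)$ squares.
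\end{proof}

We write $Q\sim Q'$ if $Q^*$ meets $Q'^*$, and we let $k(Q,Q')$ be the value of $k$ at their labels. In the next lemma the second input may depend on the box.

\begin{lm}\label{L:boxes}
Let $g^Q\in L^2(\R^2)$ be given for each box $Q$. Put $\Gamma_Q=\|g^Q\|_*\|g^Q\|_2$, and define $F$ by $\sum_Q\int T_Q(f,g^Q)h=\int fF$. Then
$$
\|F\|_4^4\lessapprox W^4V\sum_{Q\sim Q'}\frac{\Gamma_Q\Gamma_{Q'}}{k(Q,Q')} .
$$
\end{lm}

\begin{proof}
For $P\subset Q$, form $F_{P,\omega}$, $G_{P,\omega}$ and $H_{P,\omega}$ with $g=g^Q$. Sort the pairs $(P,\omega)$ into classes according to the dyadic number $D\ge1$ for which $G_{P,\omega}\approx\|g^Q\|_*/D$. Since $|F_{P,\omega}|\lesssim G_{P,\omega}$, the classes with $D>\lambda^{C}$ make an acceptable contribution for large $C$. So we may keep a single class. By (G1), each cell then occurs with $O(D)$ arcs $\omega$.

Let $\{\varphi_B\}$ be a smooth partition of unity with $\supp\varphi_B\subset2B$, and let $F_\tau$ be the part of $F$ with label $\tau$. Apply Lemma~\ref{L:local} with $r=\ell$ and $\rho=\mu$. Up to a negligible error, the Fourier transform of $\varphi_B\overline{F_{P,\omega}}$ is supported in the $O(\lambda\mu)$-neighborhood of the arc $2^{-1/2}\lambda\supp\psi_\omega$. Because $\alpha\theta\ge\mu$, these neighborhoods have bounded overlap in $\omega$ and have measure $O(\theta V)$. Also, $2B$ meets $O(1)$ of the sets $2P$ with label $\tau$. It follows that $\varphi_B\overline{F_\tau}$ has Fourier support in a subset of $\tau^*$ of measure $O(D\theta V)$, and that
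$$
\|\varphi_BF_\tau\|_2^2\lesssim\sum_{Q\text{ with label }\tau}m_{B,Q},\qquad m_{B,Q}=\sum_{P\subset Q}\sum_\omega\|\varphi_BF_{P,\omega}\|_2^2 .
$$
We apply~\eqref{E:cordoba} for each $B$ and sum, obtaining
\begin{equation}\label{E:sumB}
\|F\|_4^4\lesssim V\sum_{Q\sim Q'}\min\Big\{\frac1{k(Q,Q')},D\theta\Big\}\sum_Bm_{B,Q}\,m_{B,Q'} .
\end{equation}

Fix $Q\sim Q'$ and write $k=k(Q,Q')$. If $m_{B,Q'}\ne0$, then only cells $P\subset Q$ that meet $Q'^*$ contribute to $m_{B,Q}$. Let $\sum'$ denote summation over these cells. We use, in turn, Minkowski's inequality with Lemma~\ref{L:cell}, the Cauchy--Schwarz inequality over $O(D)$ arcs, and (G2) with the bounded overlap of the projections $\Pi_\sigma$. This gives
\begin{align*}
\sum_{B:\,m_{B,Q'}\ne0}m_{B,Q}^2
&\lessapprox W^4\sideset{}{'}\sum_P\Big(\sum_\omega G_{P,\omega}H_{P,\omega}\Big)^2\\
&\lesssim W^4\,\frac{\|g^Q\|_*^2}D\sideset{}{'}\sum_P\sum_\omega H_{P,\omega}^2
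\lesssim\frac{W^4}D\Big(1+\frac1{k\theta}\Big)\Gamma_Q^2 .
\end{align*}
The same estimate holds with $Q$ and $Q'$ exchanged. By the Cauchy--Schwarz inequality, the term of~\eqref{E:sumB} indexed by $(Q,Q')$ is
$$
\lessapprox W^4V\min\Big\{\frac1k,D\theta\Big\}\frac1D\Big(1+\frac1{k\theta}\Big)\Gamma_Q\Gamma_{Q'}\le\frac{2W^4V}k\,\Gamma_Q\Gamma_{Q'} .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:main}]
By Lemma~\ref{L:far} we may assume that $\mu\le1/100$. Normalize $\|f\|_{4/3}=\|g\|_{4/3}=1$. Let $\widetilde\varphi_B$ be a smooth cutoff equal to $1$ on $2B$ and supported in $3B$, and set
$$
g_{B,\tau}=\widetilde\varphi_B\,\Pi_{\tau^*}(\varphi_Bg).
$$
If $Q$ has label $\tau$, then Lemma~\ref{L:local}, with $r=\ell$ and $\rho=\mu$, allows us to replace $g$ by $\sum_Bg_{B,\tau}$ in $T_Q(f,g)$. By~\eqref{E:dual},
\begin{equation}\label{E:atoms}
\sum_{B,\tau}\|g_{B,\tau}\|_2^{4/3}\lessapprox V^{1/3}.
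\end{equation}
The functions $g_{B,\tau}$ of norm less than $\lambda^{-C}$ are estimated trivially. At the cost of a power of $\log\lambda$, we may therefore keep only those with $\|g_{B,\tau}\|_2\approx t$, for a single dyadic number $t$.

For a box $Q$ with label $\tau$, let $g^Q$ be the sum of the retained functions $g_{B,\tau}$ with $3B\cap Q^*\ne\emptyset$, and let $M_Q$ be their number. Then $\Gamma_Q\lesssim t^2M_Q^{3/2}$. At a further logarithmic cost, we keep only the tubes for which $\sum_{Q\subset\Theta}M_Q\approx M$, for a single dyadic number $M$. Let $N$ be the number of these tubes, and let $T'$ be the sum of $T_Q(f,g^Q)$ over their boxes. Each $g_{B,\tau}$ is counted $O(1)$ times, so~\eqref{E:atoms} gives
$$
t\,(NM)^{3/4}\lessapprox V^{1/4}.
$$

Each retained tube satisfies $\sum_{Q\subset\Theta}\Gamma_Q\lesssim t^2M^{3/2}$. A box has diameter $O(\alpha)$, so for each $\tau'$ it is related by $\sim$ to boxes from only $O(1)$ tubes with label $\tau'$. Hence Lemma~\ref{L:boxes} gives $\|F\|_4^4\lessapprox W^4V\,Nt^4M^3$. Taking the supremum over $h$, we obtain
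$$
\|T'\|_1\lessapprox WV^{1/4}N^{1/4}tM^{3/4}.
$$
Finally, $T'$ is supported in a set of measure $O(N\alpha)$. By H\"older's inequality,
$$
\|T'\|_{2/3}\lesssim(N\alpha)^{1/2}\|T'\|_1\lessapprox\alpha^{1/2}WV^{1/4}\,t(NM)^{3/4}\lessapprox\alpha^{1/2}WV^{1/2}=\lambda^{-1}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
The kernel of $\BR^\delta$ is a constant multiple of $\rho^{-2-\delta}J_{2+\delta}(2\pi\rho)$, where $\rho=|(x-y,x-z)|$. Its part with $\rho\lesssim1$ is bounded and compactly supported, and is harmless. By the asymptotics of Bessel functions, its part with $\rho\approx\lambda=2^j$ becomes, after dilation by $\lambda$, the kernel of $\lambda^{3/2-\delta}T_\lambda$ plus its complex conjugate. Operator norms are invariant under this dilation. Since $\varepsilon$ is arbitrary, it suffices to prove that
\begin{equation}\label{E:goal}
\|T_\lambda(f,g)\|_p\lessapprox\lambda^{\gamma(p_1)+\gamma(p_2)-3/2}\|f\|_{p_1}\|g\|_{p_2}.
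\end{equation}
We check this at five points $(p_1,p_2)$.

At $(1,1)$ the required factor is $1$, and the estimate is trivial. At $(4/3,4/3)$ it is Proposition~\ref{P:main}. At $(1,2)$ the required factor is $\lambda^{-3/4}$, and it follows by summing Lemma~\ref{L:row} over $\nu$.

At $(1,4/3)$ the required factor is $\lambda^{-1/2}$. By Lemma~\ref{L:local} we may replace $f$ by a smooth frequency truncation to $|\zeta|\lesssim\lambda$. This truncation has $L^{4/3}$ norm $O(\lambda^{1/2}\|f\|_1)$, and Proposition~\ref{P:main} applies.

At $(2,2)$ we argue as in~\cite{BGSY}. Let $K(s)=e(\lambda\sqrt s)b(\sqrt s)$, and let $U_t$ denote convolution with $e(t|\cdot|^2)$. Then
$$
T_\lambda(f,g)=\int_\R\wh K(t)\,U_tf\,U_tg\,dt .
$$
The part of the integral outside $[\lambda/8,2\lambda]$ is negligible. On this interval $|\wh K|\lesssim\lambda^{-1/2}$ by van der Corput's lemma, and $\|U_t\|_{L^2\to L^2}=(2t)^{-1}$. This gives the required factor $\lambda^{-3/2}$.

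By symmetry, \eqref{E:goal} also holds at $(2,1)$ and $(4/3,1)$. In the coordinates $(1/p_1,1/p_2)$, the set $\{p\le2/3\}$ is the union of the square $[\frac34,1]^2$, the triangle with vertices $(\frac34,\frac34)$, $(1,\frac34)$, $(1,\frac12)$, and the reflection of this triangle. The function $\gamma(p_1)+\gamma(p_2)$ is affine on each of these three sets, and also on the segment from $(\frac12,\frac12)$ to $(\frac34,\frac34)$. Bilinear complex interpolation, which allows target exponents below $1$ (see~\cite[Section 7.2]{G}), now gives~\eqref{E:goal} in the whole stated range.
\end{proof}

\section{Proofs of Theorems~\ref{T:lower} and~\ref{T:diagonal}}\label{S:lower}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Let $\varsigma$ be arc length on the circle of radius $2^{-1/2}$. Let $\varphi$ be a smooth radial function supported in the unit disc, with $\wh\varphi\ge0$ and $\wh\varphi(0)>0$. For $L\ge1$, put $f_L(y)=\varphi(y/L)\wh\varsigma(y)$. The function $\wh{f_L}$ is radial and satisfies $0\le\wh{f_L}\lesssim L$. Its value $c_L$ on the circle is $\approx L$. Since $|\wh\varsigma(y)|\lesssim(1+|y|)^{-1/2}$, we have
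$$
\|f_L\|_q\lesssim L^{2/q-1/2},\qquad1\le q\le2 .
$$

Let $\lambda\le|x|\le2\lambda$, and let $L_1,L_2\le c\lambda^{1/2}$ with $c$ small. Up to a nonzero constant factor, the kernel of $\BR^\delta$ equals
$$
\rho^{-5/2-\delta}\cos(2\pi\rho-\vartheta)+O(\rho^{-7/2-\delta}),\qquad\rho=|(x-y,x-z)|,
$$
for some $\vartheta=\vartheta(\delta)$. For $|y|,|z|\le2c\lambda^{1/2}$, Taylor's formula gives
$$
\rho=\sqrt2|x|-2^{-1/2}\frac x{|x|}\cdot(y+z)+E(y,z),
$$
where $E/c^2$ varies at scale $c\lambda^{1/2}$. Hence, on the support of $f_{L_1}\otimes f_{L_2}$, the function $(\rho/(\sqrt2|x|))^{-5/2-\delta}e(\pm E)-1$ agrees with a function whose Fourier transform has $L^1(\R^4)$ norm $O(c^2+\lambda^{-1/2})$. The remainder in the kernel is estimated using $\|f_{L_i}\|_1\lesssim L_i^{3/2}$. Altogether, $\BR^\delta(f_{L_1},f_{L_2})(x)$ is a fixed nonzero multiple of
$$
|x|^{-5/2-\delta}c_{L_1}c_{L_2}\Big(\cos\big(2\sqrt2\pi|x|-\vartheta\big)+O(c^2+\lambda^{-1/2})\Big).
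$$
For small $c$ and large $\lambda$, its modulus is $\gtrsim\lambda^{-5/2-\delta}L_1L_2$ on a fixed proportion of the annulus. Boundedness of $\BR^\delta$ therefore implies
$$
\lambda^{2/p-5/2-\delta}\lesssim L_1^{2/p_1-3/2}L_2^{2/p_2-3/2}.
$$
Choose $L_i=1$ if $p_i\le4/3$, and $L_i=c\lambda^{1/2}$ otherwise. Letting $\lambda\to\infty$, we get
$$
\delta\ge\frac2p-\frac52+\Big(\frac34-\frac1{p_1}\Big)_++\Big(\frac34-\frac1{p_2}\Big)_+=\gamma(p_1)+\gamma(p_2).
$$
If $p_1,p_2\le4/3$, the test functions do not depend on $\lambda$. In the case of equality, every large dyadic annulus then contributes at least a fixed amount to $\|\BR^\delta(f_1,f_1)\|_p^p$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:diagonal}]
For $q\le2$, Theorems~\ref{T:upper} and~\ref{T:lower} give $\delta(q,q)=2\gamma(q)$, which is the stated value. For $q\ge2$, the upper bound is~\eqref{E:JLV}. It remains to show that $\delta\ge1-4/q$ is necessary, and we may assume that $\delta<1$.

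Let $\wh f(\xi)=\psi(\xi)e(\lambda|\xi|^2)$, where $\psi\in C_c^\infty(\R^2)$ equals $1$ on the unit disc. Then $\|f\|_2\lesssim1$ and $\|f\|_\infty\lesssim\lambda^{-1}$, so $\|f\|_q\lesssim\lambda^{2/q-1}$. On the other hand, for large $\lambda$,
$$
|\BR^\delta(f,f)(0)|=\pi^2\Big|\int_0^1s(1-s)^\delta e(\lambda s)\,ds\Big|\approx\lambda^{-1-\delta}.
$$
The Fourier transform of $\BR^\delta(f,f)$ is supported in a fixed disc, so this value is $\lesssim\|\BR^\delta(f,f)\|_{q/2}$. Thus $\lambda^{-1-\delta}\lesssim\lambda^{4/q-2}$, which proves the claim.
\end{proof}

\section{Comparison with other results}\label{S:comparison}

For $n=2$ and $p_1\le p_2\le2$, the right-hand side of~\eqref{E:LW} equals $2/p_1+1/p_2-3/2$. When $p\le2/3$, Theorem~\ref{T:upper} lowers it by $\min\{1/4,\,1-1/p_2\}$. In particular, $\delta(1,2)=3/4$, where the earlier bounds were $1/2\le\delta(1,2)\le1$.

The multiplier theorem~\cite[Theorem 1.1]{S} can be applied directly to the symbol of $\BR^\delta$. In the plane it gives only the bound from $L^2\times L^2$ to $L^1$, and only for $\delta>3/4$. It is working with the kernel rather than the symbol that makes exponents below $2$ accessible.

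Our results do not determine the critical index off the diagonal when $p>2/3$. For $p_1\le p_2\le2$ and $p\ge2/3$, we can interpolate~\eqref{E:goal} between $(2,2)$, $(4/3,4/3)$ and $(1,2)$. Together with Theorem~\ref{T:lower}, this gives
$$
\gamma(p_1)+\gamma(p_2)\le\delta(p_1,p_2)\le\frac3{2p_1}+\frac1{2p_2}-1 .
$$
The upper bound improves~\eqref{E:LW} except at $(2,2)$, and the two sides differ by at most $1/8$. By interpolation, the single equality $\delta(4/3,2)=1/4$ would close the gap on the whole square. We also leave open the case $n\ge3$, and the behavior at the critical index itself when one of the exponents exceeds $4/3$.

\end{document}
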